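\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kb}{\overline K}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Local large deviations in convex cones]{Boundary behavior of random walks in convex cones: from fluctuations to large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact asymptotics of the probability that a lattice random walk goes from $x$ to $y$ in $n$ steps without leaving a convex cone. A single formula covers the fluctuation, moderate deviation and large deviation regimes. It is uniform in both endpoints up to the boundary, on which no smoothness is assumed.
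\end{abstract}

\keywords{Random walk, convex cone, local limit theorem, large deviations, heat kernel, log-concavity}
\subjclass{Primary 60G50; secondary 60F10, 60G40}
\maketitle

\section{Introduction}

\subsubsection*{Local limit theorems, with and without constraint}
Let $S(n)=X(1)+\dots+X(n)$ be a random walk on $\R^d$, with steps distributed as $X$. Suppose that the differences of the possible steps generate a lattice $\Lambda$ of full rank and covolume $|\Lambda|$. Put $\varphi(\theta)=\e[e^{\langle\theta,X\rangle}]$. Let $\pr_\theta$ be obtained by weighting each step with $e^{\langle\theta,X\rangle}/\varphi(\theta)$, and let $v_\theta$ and $\Gamma_\theta$ be the resulting drift and covariance matrix. For $\theta$ inside the domain of $\varphi$, the local limit theorem under $\pr_\theta$ gives
\begin{equation}\label{eq:free}
\pr(S(n)=y-x)\sim\frac{|\Lambda|\,\varphi(\theta)^n e^{-\langle\theta,y-x\rangle}}{(2\pi n)^{d/2}\sqrt{\det\Gamma_\theta}},
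\end{equation}
when $y-x=nv_\theta+o(\sqrt n)$ lies in the appropriate coset of $\Lambda$. The free walk is thus understood for displacements of order up to $n$.

Now take an open convex cone $K$, and write
\[
\tau_x=\inf\{n\geq1:x+S(n)\notin K\},\qquad \delta(x)=\dist(x,\partial K).
\]
In view of \eqref{eq:free}, to estimate $\pr(x+S(n)=y,\tau_x>n)$ is to estimate the probability that a bridge stays in the cone,
\[
\Pi_n(x,y)=\pr(\tau_x>n\mid x+S(n)=y).
\]

Most earlier work concerns centered walks in the \textit{fluctuation regime} $|y-x|=O(\sqrt n)$. Varopoulos \cite{Va} gave Gaussian bounds for bounded steps. For fixed endpoints, Denisov and Wachtel \cite{DW15,DW19} proved that
\begin{equation}\label{eq:product}
\Pi_n(x,y)\sim\kappa\,V(x)V'(y)\,n^{-p},
\end{equation}
where $p$ is the exponent of the cone and $V,V'$ are discrete harmonic functions. A nonlattice version is given in \cite{PPS}. For cones with a sufficiently smooth cross-section, \cite{DW24} contains asymptotics of $\pr(\tau_x>n)$ which are uniform in $|x|\leq\sqrt n/\log n$.

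Our starting point is the main theorem of Raschel and Tarrago \cite{RT}. It treats a fixed $x$ and all $|y|\leq A\sqrt n$, including points close to $\partial K$, under a moment of order $r>p+2$. In their formula, $V'(y)$ is replaced by an expectation at a stopping time depending on $n$. Related results on the Green function are in \cite{DRTW}. Three questions are raised in \cite{RT}: to reach the \textit{large deviation regime}, to lower the moment condition to order $p$, and to replace this expectation by $V'(y)$, uniformly in $y$.

Less is known beyond the fluctuation regime. Lecouvey, Lesigne and Peign\'e \cite{LLP} proved a quotient local limit theorem for a fixed drift inside the cone, and Duraj \cite{Du} studied exit times under a fixed nonzero drift. For tensor product multiplicities, where character formulas are available, Tate and Zelditch \cite{TZ} obtained large deviation asymptotics. On the half-line, Grama and Xiao \cite{GX} approximate the local probabilities of a centered walk by the heat kernel times two boundary factors. Our formula has the same shape as theirs.

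\subsubsection*{Overview of the results}
We determine $\Pi_n(x,y)$ in any convex cone, uniformly in $x,y\in K$, as long as the velocity $(y-x)/n$ stays in a compact part of the Cram\'er range. For bounded steps, this means any compact subset of the interior of their convex hull. Theorem~\ref{thm:main} says that $\Pi_n(x,y)$ is asymptotically a product of three terms. One is the survival probability of a Brownian bridge \textit{with the tilted covariance} $\Gamma_\theta$. The other two are bounded factors attached to the endpoints, and they tend to $1$ away from $\partial K$. When $x$ is fixed and not trapped near the boundary, and $\delta(y)\to\infty$ at any speed, the result reads
\begin{equation}\label{eq:glimpse}
\pr(x+S(n)=y,\tau_x>n)\sim\pr(S(n)=y-x)\cdot\pr_\theta(\tau_x=\infty),\qquad v_\theta=y/n.
\end{equation}
The velocity $y/n$ may tend to an interior point of $K$, to a face, to an edge or to the apex.

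\subsubsection*{Consequences}
First, the three questions of \cite{RT} are answered. Second, for centered walks with exponential moments and fixed $x$, formula \eqref{eq:product} holds for all $|y|=o(n/\log n)$, and this range is sharp. Further out, the exponent of $n$ can vary continuously with $y/n$. Third, Hoang and Raschel \cite{HR} recently conjectured the asymptotics of $\pr(\tau_x=\infty)$ as the drift vanishes, and proved them for small steps in the quarter plane. We obtain their conjecture in all convex cones.

\subsubsection*{Method and structure of the paper}
As in \cite{DW15,RT}, we couple the walk with Brownian motion and use time reversal. The difficulty is that after tilting the drift is arbitrary, so the walk may follow the boundary for a long time and see a different geometry at each scale. We handle this with Brownian estimates which are uniform in the drift and rest on monotonicity and log-concavity. Section~\ref{sec:statements} states the results, Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:proof} contains the main proofs. The Brownian estimates are proved in Appendix~\ref{app:A}, and the counterexamples in Appendix~\ref{app:B}.

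\section{Statement of the main results}\label{sec:statements}

\subsubsection*{Notation and assumptions}
Our only geometric hypothesis is:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $K\neq\R^d$ is a nonempty open convex cone.
\end{enumerate}
The r\'eduite $u$ of $K$ is the positive harmonic function on $K$ vanishing on $\partial K$, unique up to a constant. It is homogeneous, and its degree $p$ is the exponent of $K$.

It costs nothing to consider a general family $(\pr_\theta)_{\theta\in\Theta}$ of step distributions, with means $v_\theta$ and covariance matrices $\Gamma_\theta$. Let $p_\theta$ be the exponent of $\Gamma_\theta^{-1/2}K$. We assume:
\begin{enumerate}[label=(H\arabic*),resume]
\item\label{H2} $\Theta$ is a compact metric space, the law of $X$ is continuous in $\theta$ for the total variation distance, and each $\Gamma_\theta$ is invertible;
\item\label{H3} $|X|^r$ is uniformly integrable under $(\pr_\theta)$, for some $r>2$ with $r\geq q:=\sup_\theta p_\theta$;
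\item\label{H4} there are a vector $b$ and a full-rank lattice $\Lambda$ such that, under each $\pr_\theta$, $X\in b+\Lambda$ and the differences of the possible steps generate $\Lambda$.
\end{enumerate}
The drift is arbitrary, and periodic walks are allowed.

The main example is the \textit{tilted family} of the introduction, with $\Theta$ any compact subset of the interior of $\{\varphi<\infty\}$. It satisfies \ref{H2}--\ref{H4} for all large $r$. For this family the quantity
\[
\Pi_{\theta,n}(x,y)=\pr_\theta(\tau_x>n\mid x+S(n)=y)
\]
equals $\Pi_n(x,y)$, so we may choose $\theta$ according to $x$, $y$ and $n$. If $\Theta$ is a single point, no exponential moment is needed.

A prime refers to the reverse walk $S'=-S$. A walk can be trapped near the boundary, so lower bounds need some irreducibility. We call $E\subset K$ \textit{regular} for $S$ if, for every $R$, there is $J$ such that
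\[
\inf_{\theta\in\Theta,\,x\in E}\ \max_{0\leq j\leq J}\pr_\theta\bigl(\tau_x>j,\ \delta(x+S(j))\geq R\bigr)>0.
\]
For a tilted family, $K$ itself is regular if $\pr(X\in K)>0$. Under the irreducibility hypothesis of \cite{RT}, concatenating paths shows that the lattice points of $K$ far from the origin form a regular set for $S'$.

\subsubsection*{Brownian bridges and boundary factors}
Let $W$ be a standard Brownian motion. For $z,w\in K$, set
\begin{align*}
F_\theta(z,w)&=\pr\bigl(z+sw+\Gamma_\theta^{1/2}W(s)\in K\text{ for all }s\geq0\bigr),\\
k_{\theta,t}(z)&=\pr\bigl(z+sv_\theta+\Gamma_\theta^{1/2}W(s)\in K\text{ for all }s\leq t\bigr).
\end{align*}
By time inversion, $F_\theta(x,y/n)$ is the probability that a Brownian bridge of covariance $\Gamma_\theta$, from $x$ to $y$ in time $n$, stays in $K$. Fix $x_0$ such that $x_0+\Gamma_\theta^{1/2}\zeta\in K$ for all $\theta\in\Theta$ and $|\zeta|\leq2$. The \textit{boundary factors} are
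\[
a_{\theta,\ell}(x)=\frac{\pr_\theta(\tau_x>\ell)}{k_{\theta,\ell}(x+x_0)},\qquad
a'_{\theta,\ell}(y)=\frac{\pr_\theta(\tau'_y>\ell)}{k'_{\theta,\ell}(y+x_0)}.
\]

\subsubsection*{Local limit theorem at all scales}

\begin{theorem}\label{thm:main}
Assume \ref{H1}--\ref{H4} and let $A>0$. There is a bounded function $\eps$ on $[0,\infty)$, decreasing to $0$, with the following property. Let $\theta\in\Theta$, let $1\leq\ell\leq n$ be integers, and let $x,y\in K$ satisfy $\pr_\theta(S(n)=y-x)>0$ and $|y-x-nv_\theta|\leq A\sqrt n$. Then
\begin{equation}\label{eq:main}
\left|\frac{\Pi_{\theta,n}(x,y)}{F_\theta\bigl(x+x_0,(y+x_0)/n\bigr)}-a_{\theta,\ell}(x)\,a'_{\theta,\ell}(y)\right|\leq\eps(\ell).
\end{equation}
In the same range of parameters:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|a_{\theta,\ell}(x)-1|\leq\eps(\delta(x))$;
\item if $E$ is regular for $S$, there is $c>0$ such that $a_{\theta,\ell}(x)\geq c$ for $x\in E$ and $\ell\geq1/c$.
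\end{enumerate}
The analogous statements hold for $a'$. If $r>q$, one can take $\eps(t)=O(t^{-\alpha})$ for some $\alpha>0$.
\end{theorem}

On regular sets, \eqref{eq:main} is a true equivalence. One may take $\ell=n$, or let $\ell\to\infty$ arbitrarily slowly. The latter choice shows that the boundary factors depend only on the first and last few steps.

\begin{corollary}\label{cor:LD}
Consider a tilted family and let $n\to\infty$. The following equivalences are uniform in $\theta\in\Theta$ and in the variable endpoints, subject to $\pr(S(n)=y-x)>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $v_\theta=(y-x)/n$ and $\delta(x),\delta(y)\to\infty$, then $\Pi_n(x,y)\sim F_\theta(x,y/n)$.
\item Fix $x$ with $\{x\}$ regular. If $v_\theta=y/n$ and $\delta(y)\to\infty$, then \eqref{eq:glimpse} holds.
\item Fix $x$ with $\{x\}$ regular. If $v_\theta=(y+x_0)/n$ and $y$ lies in a set regular for $S'$, then
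\[
\pr(x+S(n)=y,\tau_x>n)\sim\frac{|\Lambda|\,\varphi(\theta)^ne^{-\langle\theta,y-x\rangle}}{(2\pi n)^{d/2}\sqrt{\det\Gamma_\theta}}\cdot\pr_\theta(\tau_x=\infty)\cdot a'_{\theta,n}(y).
\]
\end{enumerate}
\end{corollary}

\subsubsection*{Centered walks and harmonic functions}
For a centered walk with identity covariance, put
\[
V(x)=\lim_{n\to\infty}\e[u(x+S(n));\tau_x>n],
\]
as in \cite{DW15}. Let $F$ denote $F_\theta$ for the identity covariance. By \cite[Lem.~18]{DW15}, which rests on \cite{BS}, there is $\kappa>0$ such that
\begin{equation}\label{eq:small}
F(z,w)\sim\kappa\,u(z)u(w)\quad\text{uniformly as }|z||w|\to0.
\end{equation}

\begin{corollary}\label{cor:product}
Let $X$ be a centered lattice step with identity covariance. Let $x,y\in K$ depend on $n$, with $\pr(S(n)=y-x)>0$ and $(1+|x|)(1+|y|)=o(n)$. Suppose that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
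\item $\e[|X|^r]<\infty$ for some $r>2$ with $r\geq p$, and $|y-x|=O(\sqrt n)$;
\item $\varphi$ is finite near $0$, and $|y-x|\log\frac{n}{(1+\delta(x))(1+\delta(y))}=o(n)$.
\end{enumerate}
Then
\[
\Pi_n(x,y)=\kappa\,n^{-p}\bigl(V(x)V'(y)+o(u(x+x_0)u(y+x_0))\bigr).
\]
If $x$ and $y$ stay in sets regular for $S$ and $S'$ respectively, then \eqref{eq:product} holds.
\end{corollary}

For fixed $x$, case (a) is the theorem of \cite{RT} with $V'(y)$ in place of their expectation and with fewer moments. When $p>2$, the order $p$ is optimal \cite{DW15}. Case (b) contains all $|y|=o(n/\log n)$, and all $|y|=o(n)$ with $\delta(y)\geq c|y|$.

\begin{corollary}\label{cor:HR}
Assume \ref{H1}--\ref{H3}, and let $\theta_0\in\Theta$ satisfy $v_{\theta_0}=0$ and $\Gamma_{\theta_0}=I$. Let $\theta\to\theta_0$ in such a way that $v_\theta\in K$ and $\|\Gamma_\theta-I\|\log\delta(v_\theta)\to0$. Then, for every $x\in K$,
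\[
\pr_\theta(\tau_x=\infty)=(\kappa V(x)+o(1))\,u(v_\theta).
\]
\end{corollary}

The conjecture of \cite{HR} is the case $v_t=tm+o(t)$ and $\Gamma_t=I+O(t)$, with $m\in K$ and $t$ running through any sequence tending to $0$.

\subsubsection*{Sharpness and further directions}
The ranges of Corollaries~\ref{cor:LD} and \ref{cor:product}(b) reflect real obstructions.

\begin{proposition}\label{prop:sharp}
Let $X=(\sigma_1,\sigma_2,\sigma_1\sigma_2)$, where $\sigma_1,\sigma_2$ are independent uniform signs, and let $K=(0,\infty)^2\times\R$. For even integers $0<j<n$, put $\rho=2j/n-1$, $x=(R,R,0)$ and $y=(R,R,\rho n)$. Define $\theta$ by $v_\theta=(y-x)/n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $R=1$. Then $\Pi_n(x,y)\asymp n^{-\pi/\arccos(-\rho)}$, locally uniformly in $\rho\in(-1,1)$. If $\rho\log n\to s\in\R$, the ratio of the two sides of \eqref{eq:product} tends to $e^{4s/\pi}$.
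\item Let $R=j=2\lfloor\log n\rfloor$. Then $\delta(x),\delta(y)\to\infty$, but $\Pi_n(x,y)/F_\theta(x,y/n)\to0$.
\end{enumerate}
\end{proposition}

Thus $o(n/\log n)$ cannot be replaced by $O(n/\log n)$, and the compactness of $\Theta$ cannot be dropped. We do not determine what replaces the Brownian formula when the velocity approaches the edge of the Cram\'er range. Nor do we find the best exponent $\alpha$ in Theorem~\ref{thm:main}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Normalization and an order relation}
By \ref{H2} and \ref{H3}, the quantities $v_\theta$, $\Gamma_\theta$ and $\Gamma_\theta^{-1}$ are continuous, hence bounded. We fix $\theta$, apply the map $\Gamma_\theta^{-1/2}$, and drop $\theta$ from the notation. The covariance is now $I$, the drift $v$ is bounded, $K$ contains the closed ball of center $x_0$ and radius $2$, and $2\leq|x_0|\leq C$. Constants $c,C>0$ may depend on $K$, $x_0$, $A$ and the family, but not on $\theta$, points or times. Functions on $K$ are extended by zero. We often use $K+\Kb\subset K$.

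Write $z\preceq z'$ if $z'-z$ belongs to the closed convex cone generated by the ball $\{\zeta:|\zeta-x_0|\leq1\}$. This cone lies in $\Kb$, and
\[
-|\zeta|x_0\preceq\zeta\preceq|\zeta|x_0\qquad(\zeta\in\R^d).
\]
A function is \textit{monotone} if it is nondecreasing for $\preceq$. Set
\[
\lambda(\zeta)=\min\{s\geq0:\zeta\preceq sx_0\}\leq|\zeta|,\qquad
\omega_t(\zeta)=\bigl(1+\lambda(\zeta)/\sqrt t\bigr)^q.
\]
The weight $\omega_t$ is monotone, and $\omega_t(\zeta+\zeta')\leq\omega_t(\zeta)\omega_t(\zeta')$.

\subsection{Heat kernel estimates uniform in the drift}
Let $\gamma_t$ be the density of $W(t)$ and let $B(t)=tv+W(t)$. Denote by $H_t(z,z')$ the transition density of $B$ killed outside $K$, and by $H_tf$ its semigroup. Thus $k_t=H_t1$. If $f\geq0$ is monotone, then so is $H_tf$. The four lemmas below are proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:F}
\begin{enumerate}[label=\textup{(\alph*)}]
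\item We have $F(z,w)=F(w,z)=F(sz,w/s)$ for $s>0$, and
\[
H_t(z,z')=\gamma_t(z'-z-tv)F(z,z'/t).
\]
\item The functions $F$ and $k_t$ are log-concave. They do not decrease when a vector of $\Kb$ is added to a space variable.
\item For $z\in\Kb$, $w\in K$, $\zeta\in\R^d$ and $t>0$,
\[
F(z+\zeta,w)\leq C\omega_t(\zeta)F(z+\sqrt t\,x_0,w).
\]
\item For $z,w\in K$ and $s\geq0$,
\[
F(z,w)\geq c\min\{1,\delta(z)\delta(w)\}^q,\qquad F(z+sx_0,w)\leq e^{Cs/\delta(z)}F(z,w).
\]
\end{enumerate}
\end{lemma}

Call $(z,m)$ \textit{admissible} (with constant $A$) if $z\in K$ and $z+mv+A\sqrt m\,x_0\in\Kb$. By convexity, $(z,t)$ is then admissible for all $t\leq m$. We write
\[
z_t=z+tv,\qquad \hat z_t=z_t+A\sqrt t\,x_0\in\Kb,\qquad \Omega_t(w)=\omega_t(w-z_t).
\]

\begin{lemma}\label{lem:H}
Let $(z,m)$ be admissible.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $k_m(z)\asymp F(z,(\hat z_m+\sqrt m\,x_0)/m)$ and
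\[
H_m(z,z_m+\zeta)\leq Ck_m(z)\gamma_{2m}(\zeta).
\]
If $\zeta\succeq(A+1)\sqrt m\,x_0$, then $H_m(z,z_m+\zeta)\geq ck_m(z)\gamma_m(\zeta)$.
\item For $0<t\leq m$,
\[
H_{m-t}\Omega_m\leq C\,\frac{k_m(z)}{k_t(z)}\,\Omega_t.
\]
Moreover, $k_{m/2}(z)\leq Ck_m(z)$.
\item If $z'\in K$ and $|z'-z_m|\leq A\sqrt m$, then $k_m(z)k'_m(z')\leq CF(z,z'/m)$.
\end{enumerate}
\end{lemma}

The next lemma plays the role of a boundary Harnack principle.

\begin{lemma}\label{lem:TV}
For $w,w'\in K$ and $T>0$,
\[
\int_K\left|\frac{H_T(w,\zeta)}{k_T(w)}-\frac{H_T(w',\zeta)}{k_T(w')}\right|d\zeta\leq C\,\frac{|w-w'|}{\sqrt T}.
\]
\end{lemma}

\begin{lemma}\label{lem:cov}
Let $F_\Gamma$ be the analogue of $F$ for a covariance matrix $\Gamma$ with $\|\Gamma-I\|\leq1/4$. For $z,w\in K$,
\[
\left|\log\frac{F_\Gamma(z,w)}{F(z,w)}\right|\leq C\,\|\Gamma-I\|\,\log\Bigl(2+\frac1{\delta(z)\delta(w)}\Bigr).
\]
\end{lemma}

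\subsection{Coupling and the unconstrained local limit theorem}
Put $\xi(j)=S(j)-jv$. We use the i.i.d.\ case of a theorem of G\"otze and Zaitsev \cite[Thm~4]{GZ}. It states that a centered walk $\xi$ with identity covariance can be coupled with $W$, for each integer $t\geq1$, so that
\[
\e\Bigl[\max_{j\leq t}|\xi(j)-W(j)|^r\Bigr]\leq C(r,d)\,t\,\e[|\xi(1)|^r].
\]
Adding the oscillation of $B$ over unit intervals, we see that $\Delta=\sup_{0\leq t'\leq t}|S(\lfloor t'\rfloor)-B(t')|$ satisfies $\e[\Delta^r]\leq Ct$. Let $\beta=(r-2)/(2r+4)$ and $s=t^{1/2-\beta}$. Then $\e[(\Delta/s)^r]\leq Ct^{-2\beta}$. On $\{\Delta>s\}$ we have $(\Delta/\sqrt t)^q\leq(\Delta/s)^r$, because $q\leq r$. For integers $T\leq t$, the bound $|\xi(T)|\leq|W(T)|+\Delta$ and the Cauchy--Schwarz inequality now give
\begin{equation}\label{eq:coupling}
\e\bigl[\omega_t(\xi(T))+\omega_t(W(T));\Delta>s\bigr]\leq Ct^{-\beta},\qquad \e[\omega_t(\xi(T))]\leq C.
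\end{equation}

Under \ref{H4}, there is $\beta'>0$ such that $D_n(\zeta)=\pr(S(n)=\zeta)-|\Lambda|\gamma_n(\zeta-nv)$ satisfies
\begin{equation}\label{eq:LLT}
n^{d/2}\sup_{\zeta\in nb+\Lambda}|D_n(\zeta)|+\sum_{\zeta\in nb+\Lambda}|D_n(\zeta)|\leq Cn^{-\beta'}.
\end{equation}
The bound on the supremum is the classical local limit theorem under a moment of order $r>2$. Its Fourier proof is uniform in $\theta$: by compactness, the characteristic functions are bounded in modulus by $e^{-c|\cdot|^2}$ on a centered fundamental domain. The bound on the sum follows, with a smaller $\beta'$, by truncating at $|\zeta-nv|=n^{1/2+c}$ and using Chebyshev's inequality.

\section{Local limit theorem for an arbitrary drift}\label{sec:proof}

\subsection{Uniform approximation of the killed walk}
This subsection does not use \ref{H4}. Let $(x,m)$ be admissible, with $m$ an integer. Then so is $(z,m)$, where $z=x+x_0$, and $z_t,\Omega_t$ refer to this point. Let $Q_j$ be the transition kernel of the killed walk, and put
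\[
\mu_tf=\e[f(x+S(t));\tau_x>t],\qquad N_t=\mu_t\Omega_t,\qquad \bar k_t=k_t(z).
\]
By Lemmas~\ref{lem:H}(a) and \ref{lem:F}(d),
\begin{equation}\label{eq:klow}
\bar k_t\geq ct^{-q/2}\qquad(1\leq t\leq m).
\end{equation}
Let $\mathcal M_t$ be the set of monotone functions $f$ on $\R^d$ with $0\leq f\leq\Omega_t$. It contains the constant $1$.

\begin{proposition}\label{prop:one}
There is a function $\eps$ as in Theorem~\ref{thm:main} such that, for admissible $(x,m)$, $1\leq\ell\leq m$ and $f\in\mathcal M_m$,
\begin{equation}\label{eq:one}
\mu_mf\leq C\bar k_m,\qquad|\mu_mf-a_\ell(x)H_mf(z)|\leq\eps(\ell)\bar k_m.
\end{equation}
In particular,
\begin{equation}\label{eq:Cauchy}
a_m(x)\leq C,\qquad|a_m(x)-a_\ell(x)|\leq\eps(\ell).
\end{equation}
\end{proposition}

We first replace the walk by Brownian motion over one dyadic block of time, and then over all late blocks.

\begin{lemma}\label{lem:block}
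Let $2\leq t<t'\leq\min\{2t,m\}$ be integers and let $t^-=\lfloor t/2\rfloor$. For $g\in\mathcal M_{t'}$,
\[
|\mu_{t'}g-\mu_tH_{t'-t}g|\leq Ct^{-\beta}N_{t^-}.
\]
\end{lemma}

\begin{proof}
Set $T=t'-t$, $s=t^{1/2-\beta}$ and $G=H_Tg$. The function $G$ is monotone and $G\leq C\Omega_t$. Put
\[
G_s(w)=G(w+sx_0)-G(w-sx_0)\geq0.
\]
On $\{\Delta\leq s\}$, the walk started at $w\in K$ stays, in the order $\preceq$, between the Brownian motions started at $w-sx_0$ and at $w+sx_0$. Survival and the value of $g$ are both monotone in the path. Hence \eqref{eq:coupling} gives
\[
G(w-sx_0)-Ct^{-\beta}\Omega_t(w)\leq Q_Tg(w)\leq G(w+sx_0)+Ct^{-\beta}\Omega_t(w).
\]
The quantity to be bounded is therefore at most $\mu_tG_s+Ct^{-\beta}N_t$. By the second part of \eqref{eq:coupling}, $N_t\leq CN_{t^-}$.

To bound $\mu_tG_s$, ignore the killing during the last $T'=t-t^-$ steps and use the coupling again. Since $G_s\leq C\Omega_t$,
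\[
\e[G_s(w+S(T'))]\leq\e[G_{2s}(w+B(T'))]+Ct^{-\beta}\Omega_{t^-}(w).
\]
The first term on the right equals
\[
\int G(w+T'v+\zeta)\bigl(\gamma_{T'}(\zeta-2sx_0)-\gamma_{T'}(\zeta+2sx_0)\bigr)d\zeta.
\]
The difference of the two densities is at most $Ct^{-\beta}\gamma_{2T'}(\zeta)$, so this term is also at most $Ct^{-\beta}\Omega_{t^-}(w)$. Integrating against $\mu_{t^-}$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:tele}
We have $N_m\leq C\bar k_m$. Moreover, for $2\leq t\leq m$ and $f\in\mathcal M_m$,
\[
|\mu_mf-\mu_tH_{m-t}f|\leq Ct^{-\beta}\bar k_m.
\]
\end{lemma}

\begin{proof}
Let $M=\max_{1\leq j\leq m}N_j/\bar k_j$, which is finite. Put $t_0=t$ and $t_{i+1}=\min\{2t_i,m\}$, stopping when $m$ is reached. By Lemma~\ref{lem:H}(b),
\[
H_{m-t_{i+1}}f\in C\frac{\bar k_m}{\bar k_{t_{i+1}}}\mathcal M_{t_{i+1}}\qquad\text{and}\qquad\bar k_{t_i^-}\leq C\bar k_{t_{i+1}}.
\]
Lemma~\ref{lem:block} thus gives
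\begin{equation}\label{eq:tele}
|\mu_mf-\mu_tH_{m-t}f|\leq\sum_i|\mu_{t_{i+1}}H_{m-t_{i+1}}f-\mu_{t_i}H_{m-t_i}f|\leq C_1t^{-\beta}M\bar k_m.
\end{equation}
It remains to bound $M$. Fix $t_*\geq2$ with $C_1t_*^{-\beta}\leq1/2$. For $j\leq t_*$, we have $N_j/\bar k_j\leq C$ by \eqref{eq:coupling} and \eqref{eq:klow}. For $t_*<j\leq m$, apply \eqref{eq:tele} with $j$ in place of $m$, $t=t_*$ and $f=\Omega_j$. Together with Lemma~\ref{lem:H}(b), this yields
\[
N_j/\bar k_j\leq CN_{t_*}/\bar k_{t_*}+M/2.
\]
Hence $M\leq C+M/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
The first bound in \eqref{eq:one} is in Lemma~\ref{lem:tele}. Put $\bar f=H_mf(z)/\bar k_m$. By Lemma~\ref{lem:H}(a), $\bar f\leq C$. The second bound is therefore clear for bounded $\ell$.

We treat the case $\ell=m$ first. Let $2\leq t\leq m/2$, $T=m-t$ and $\psi=H_Tf/k_T$ on $K$. Lemma~\ref{lem:tele}, applied to $f$ and to $1$, gives
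\begin{equation}\label{eq:forget}
\mu_mf-a_m(x)H_mf(z)=\mu_mf-\bar f\mu_m1=\mu_t\bigl[k_T(\psi-\bar f)\bigr]+O(t^{-\beta}\bar k_m).
\end{equation}
Let $D=\{w\in K:|w-z_t|\leq m^{1/4}\}$. For $w\in D$, the pair $(w,T)$ is admissible with constant $2A+2$. By Lemma~\ref{lem:H}(a), $H_T(f^2)(w)\leq Ck_T(w)$. Lemma~\ref{lem:TV} and the Cauchy--Schwarz inequality then give
\[
\psi(w)\leq C,\qquad|\psi(w)-\psi(w')|\leq Cm^{-1/8}\qquad(w,w'\in D).
\]
Next, $\bar f$ is the mean of $\psi$ under the probability density $\varrho(w)=H_t(z,w)k_T(w)/\bar k_m$. By Lemma~\ref{lem:H}(a) and (b), the value of $(1+\psi)\varrho$ at $z_t+\zeta$ is at most $C\gamma_{2t}(\zeta)\omega_t(\zeta)$. Its integral outside $D$ is thus at most $C\sqrt t\,m^{-1/4}$. Consequently,
\[
|\psi-\bar f|\leq C(m^{-1/8}+\sqrt t\,m^{-1/4})\quad\text{on }D.
\]
Lemmas~\ref{lem:H}(b) and \ref{lem:tele} give $\mu_tk_T\leq C\bar k_m$. Outside $D$ we use the bound $k_T|\psi-\bar f|\leq Ct^{q/2}\bar k_m\Omega_t$, which follows from Lemma~\ref{lem:H}(b) and \eqref{eq:klow}. Altogether, the absolute value of \eqref{eq:forget} is at most $C\bar k_m$ times
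\[
t^{-\beta}+m^{-1/8}+\sqrt t\,m^{-1/4}+t^{q/2}\,\e\bigl[(1+|\xi(t)|)^q;|\xi(t)-x_0|>m^{1/4}\bigr].
\]
For fixed $t$, the last term tends to $0$ as $m\to\infty$, uniformly in $\theta$, by \ref{H3}. Letting $t$ grow slowly with $m$ settles the case $\ell=m$. If $r>q$, the last term is at most $Ct^{q/2+r}m^{-(r-q)/4}$. Taking for $t$ a small power of $m$ then gives a polynomial rate.

Finally, let $2\leq\ell\leq m$ and $g=H_{m-\ell}f$. By Lemma~\ref{lem:tele}, $\mu_mf=\mu_\ell g+O(\ell^{-\beta}\bar k_m)$. By Lemma~\ref{lem:H}(b), $g\in C(\bar k_m/\bar k_\ell)\mathcal M_\ell$. The case already treated gives
\[
\mu_\ell g=a_\ell(x)H_\ell g(z)+O(\eps(\ell)\bar k_m).
\]
Since $H_\ell g=H_mf$, it suffices to enlarge $\eps$.
\end{proof}

\subsection{Joining the two ends of the bridge}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalization only changes the value of $A$. The pair $(x,n)$ is admissible for $S$, and $(y,n)$ is admissible for $S'$. For bounded $n$, the left side of \eqref{eq:main} is bounded, by Lemma~\ref{lem:F}(d) and \eqref{eq:Cauchy}. We therefore take $n$ large. By \eqref{eq:Cauchy}, it is enough to treat $\ell=\lfloor n/4\rfloor$. Set
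\[
z=x+x_0,\quad z'=y+x_0,\quad a=a_\ell(x),\quad a'=a'_\ell(y),\quad U=n^{-d/2}k_n(z)k'_n(z').
\]

Let $h=o(n)$ be a positive integer, to be chosen, and let $\eta=h/n$. The interval $[n/4,3n/4]$ contains at least $c/\eta$ disjoint windows $(m,m+h]$ with integer endpoints. Proposition~\ref{prop:one} and Lemma~\ref{lem:H}(b) give $\pr(\tau_x>\ell)+k_\ell(z)\leq Ck_n(z)$. One of the windows therefore satisfies
\begin{equation}\label{eq:window}
\pr(m<\tau_x\leq m+h)+k_m(z)-k_{m+h}(z)\leq C\eta k_n(z).
\end{equation}
Put $m'=n-m-h$, and let $\mu'_{m'}$ be the law at time $m'$ of the killed reverse walk started at $y$. By time reversal,
\begin{equation}\label{eq:split}
Q_n(x,y)=\sum_{w,w'}\mu_m(w)\,Q_h(w,w')\,\mu'_{m'}(w').
\end{equation}
The masses of $\mu_m$ and $H_m(z,\cdot)$ are at most $Ck_n(z)$, and likewise at the other end. Moreover,
\begin{equation}\label{eq:sup}
\sup_{w'}\mu'_{m'}(w')+\sup_{w'}H'_{m'}(z',w')\leq Cn^{-d/2}k'_n(z').
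\end{equation}
For $H'$ this is Lemma~\ref{lem:H}. For $\mu'$, ignore the killing during the second half of the $m'$ steps, and use \eqref{eq:LLT} and \eqref{eq:one}.

We now make four successive replacements in \eqref{eq:split}.

\textit{Step 1.} Replace $Q_h(w,w')$ by $\pr(S(h)=w'-w)$. The difference is nonnegative, and its sum over $w'$ is at most $\pr(\tau_w\leq h)$. By \eqref{eq:window} and \eqref{eq:sup}, the error is $O(\eta U)$.

\textit{Step 2.} Replace $\pr(S(h)=w'-w)$ by $|\Lambda|\gamma_h(w'-w-hv)$. Since $y-x\in nb+\Lambda$, we have $w'-w\in hb+\Lambda$. By \eqref{eq:LLT} and \eqref{eq:sup}, the error is $O(h^{-\beta'}U)$.

\textit{Step 3.} Replace $\mu_m$ by $aH_m(z,w)dw$, and then $\mu'_{m'}$ by $a'H'_{m'}(z',w')dw'$. To estimate the error, note that $\langle\zeta,x_0\rangle\geq|\zeta||x_0|/3$ for $\zeta\succeq0$, and that $|\nabla\gamma_1(\zeta)|\leq C_2e^{-|\zeta|^2/4}$. Hence
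\[
\chi(\zeta)=3C_2\int_{-\infty}^{\langle\zeta,x_0\rangle/|x_0|}e^{-s^2/4}ds
\]
and $\chi+\gamma_1$ are both bounded and monotone. By scaling, every translate of $\gamma_h$ is a difference of two monotone functions with values in $[0,Ch^{-d/2}]$. Proposition~\ref{prop:one} thus applies in each variable, the other being fixed. The total error is $O(\eps(\ell)\eta^{-d/2}U)$.

\textit{Step 4.} Replace $\gamma_h(w'-w-hv)$ by $H_h(w,w')$. As in Step 1, the error is $O(\eta U)$.

Since $H'_{m'}(z',w')=H_{m'}(w',z')$, the semigroup property gives
\[
Q_n(x,y)=|\Lambda|\,aa'H_n(z,z')+O\bigl((\eta+h^{-\beta'}+\eps(\ell)\eta^{-d/2})U\bigr).
\]
Choose $h=\lceil n\max\{\eps(\ell),1/n\}^{1/(d+1)}\rceil$. The three error terms then tend to $0$, polynomially fast if $r>q$. By Lemmas~\ref{lem:F}(a) and \ref{lem:H}(c),
\[
H_n(z,z')=\gamma_n(y-x-nv)F(z,z'/n),\qquad U\leq Cn^{-d/2}F(z,z'/n).
\]
Finally, \eqref{eq:LLT} gives
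\[
\pr(S(n)=y-x)=|\Lambda|\gamma_n(y-x-nv)(1+O(n^{-\beta'}))\asymp n^{-d/2}.
\]
Dividing, we obtain \eqref{eq:main} with a new function $\eps$.

For (i), we may suppose $\delta(x)$ large, because $a_\ell(x)\leq C$. Let $j=\min\{\ell,\lceil\delta(x)^{1/2}\rceil\}$. By Markov's inequality, $\pr(\tau_x>j)$ and $k_j(z)$ are both $1-O(j/\delta(x))$. So $a_j(x)=1+O(\delta(x)^{-1/2})$. If $j<\ell$, we conclude with \eqref{eq:Cauchy}.

This argument used only the admissibility of $(x,\ell)$. There is therefore $R$ such that $a_\ell(w)\geq1/2$ whenever $\delta(w)\geq R$ and $(w,\ell)$ is admissible with constant $A+1$. To prove (ii), let $x\in E$. By regularity and tightness, there is $J$ such that, with probability bounded below, the walk reaches without being killed a point $w$ with $\delta(w)\geq R$ and $|w-x|\leq J$. If $\ell\geq J^2$, then $(w,\ell)$ is admissible with constant $A+1$. Lemmas~\ref{lem:H}(a) and \ref{lem:F}(b),(c) give
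\[
k_\ell(w+x_0)\geq cF\bigl(w+x_0,(\hat z_\ell+\sqrt\ell\,x_0)/\ell\bigr)\geq c(1+J)^{-q}k_\ell(z).
\]
By the Markov property, $\pr(\tau_x>\ell)\geq c'k_\ell(z)$, where $c'>0$ depends on $E$.
\end{proof}

\subsection{Proofs of the corollaries}
We restore $\theta$ in the notation. If $v_\theta\in K$, then $(x,m)$ is admissible for every $m$. Letting $m\to\infty$ in \eqref{eq:Cauchy}, we get
\begin{equation}\label{eq:infinite}
\left|\frac{\pr_\theta(\tau_x=\infty)}{F_\theta(x+x_0,v_\theta)}-a_{\theta,\ell}(x)\right|\leq\eps(\ell).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:LD}]
Apply Theorem~\ref{thm:main} with $\ell=n$. If the distance of an endpoint to $\partial K$ tends to infinity, its boundary factor tends to $1$, and Lemma~\ref{lem:F}(d) removes its shift by $x_0$. This proves (a). Parts (b) and (c) follow by using in addition \eqref{eq:infinite}, part (ii) of the theorem, and \eqref{eq:free}.
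\end{proof}

\begin{lemma}\label{lem:V}
Assume \ref{H1}--\ref{H3}, $v_{\theta_0}=0$ and $\Gamma_{\theta_0}=I$. As $\theta\to\theta_0$ and $\ell\to\infty$,
\[
a_{\theta,\ell}(x)-\frac{V(x)}{u(x+x_0)}\to0,
\]
uniformly over all $x$ such that $(x,\ell)$ is admissible for $\pr_\theta$.
\end{lemma}

\begin{proof}
First take $\theta=\theta_0$, so that every pair is admissible, and let $z=x+x_0$. By \eqref{eq:small} and Lemma~\ref{lem:F}(b),(c), we have $u\in Cu(z+\sqrt m\,x_0)\mathcal M_m$. Also $H_mu=u$, so Lemma~\ref{lem:H}(a) gives $u(z)\geq c\bar k_mu(z+\sqrt m\,x_0)$. By Proposition~\ref{prop:one}, for $j\leq m$,
\[
|\mu_mu-a_{\theta_0,j}(x)u(z)|\leq C\eps(j)u(z).
\]
Hence $V(x)$ exists, and $|V(x)/u(z)-a_{\theta_0,j}(x)|\leq C\eps(j)$.

By \eqref{eq:Cauchy}, it remains to prove that $a_{\theta,j}\to a_{\theta_0,j}$ uniformly on $K$, for each fixed $j$. The numerators converge uniformly by \ref{H2}. For the denominators, drive both Brownian motions by the same $W$. For fixed $s\in(0,1/4)$, this gives
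\[
k_{\theta_0,j}(z-sx_0)-o(1)\leq k_{\theta,j}(z)\leq k_{\theta_0,j}(z+sx_0)+o(1),
\]
uniformly in $x$. The function $s\mapsto\log k_{\theta_0,j}(z+sx_0)$ is concave, and it is bounded on $[-1/2,1/2]$ uniformly in $x$. It is therefore uniformly Lipschitz near $0$. Letting $s\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
In case (a), take $\Theta=\{0\}$. In case (b), take the tilted family over a small closed ball around $0$, and define $\theta$ by $v_\theta=(y-x)/n$. Then $\|\Gamma_\theta-I\|=O(|y-x|/n)$. In both cases, Lemma~\ref{lem:cov} and \eqref{eq:small} give
\[
F_\theta\bigl(x+x_0,(y+x_0)/n\bigr)\sim\kappa\,u(x+x_0)u(y+x_0)n^{-p}.
\]
Theorem~\ref{thm:main} with $\ell=n$ and Lemma~\ref{lem:V} give the first assertion. The second follows from part (ii) of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HR}]
By \eqref{eq:infinite} and Lemma~\ref{lem:V},
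\[
\pr_\theta(\tau_x=\infty)=\bigl(V(x)/u(x+x_0)+o(1)\bigr)F_\theta(x+x_0,v_\theta).
\]
By Lemma~\ref{lem:cov} and \eqref{eq:small}, the last factor is equivalent to $\kappa u(x+x_0)u(v_\theta)$.
\end{proof}

\appendix

\section{Estimates for Brownian motion with drift in a convex cone}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
(a) This relation between $F$ and the heat kernel is known; see \cite[Thm~C]{GR}. The bridge from $z$ to $z'$ in time $t$ does not depend on the drift, and it can be written as
\[
(1-s/t)\bigl(z+s'z'/t+W(s')\bigr),\qquad s'=st/(t-s),\quad 0\leq s<t.
\]
Since $K$ is a cone, the bridge stays in $K$ with probability $F(z,z'/t)$. Reversing the bridge gives the symmetry of $F$, and Brownian scaling gives the other identity.

(b) Monotonicity follows from $K+\Kb\subset K$. The probability of lying in $\Kb$ at finitely many given times is log-concave in the starting point and the drift, by Pr\'ekopa's theorem on marginals \cite{Pr}. We pass to the limit as in \cite{BL}. Replacing $\Kb$ by $K$ changes nothing for a starting point in $K$, since a path which hits $\partial K$ immediately crosses a supporting hyperplane.

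(c) We have $\zeta\preceq(\sqrt t+\lambda(\zeta))x_0$. By scaling, it suffices to show that $f(\zeta)=F(z+\zeta,w)$ satisfies
\begin{equation}\label{eq:growth}
f(sx_0)\leq Cs^qf(x_0)\qquad(s\geq1).
\end{equation}
Let $H^0_t$ be the killed semigroup without drift. Since $z+tw\in\Kb$ for all $t$, the Markov property and (b) give $f\geq H_t^0f$ on $K$. Started at $x_0/2$, standard Brownian motion stays in $K$ up to time $1$ and ends at a point $\succeq x_0$ with probability at least $c$. Hence $f(x_0/2)\geq cf(x_0)$. Log-concavity along the ray through $x_0$ then yields
\begin{equation}\label{eq:expo}
f(\zeta)\leq f(|\zeta|x_0)\leq e^{C|\zeta|}f(x_0).
\end{equation}

Let $u$ and $p\leq q$ be the r\'eduite and exponent of the normalized cone. The function
\[
\nu_t(\zeta)=t^{-p-d/2}u(\zeta)e^{-|\zeta|^2/(2t)}
\]
solves the heat equation in $K$, vanishes on $\partial K$ and is bounded for $t\geq1$. Thus $\nu_t=H^0_{t-1}\nu_1$. Normalize $u$ so that $\int\nu_1=1$. Under $\nu_1$, the density of $|\zeta|$ is proportional to $R^{p+d-1}e^{-R^2/2}$. By the symmetry of $H^0$ and \eqref{eq:expo},
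\[
s^{-p}\int\nu_1(\zeta)f(s\zeta)d\zeta=\int\nu_{s^2}f=\int\nu_1\,H^0_{s^2-1}f\leq\int\nu_1f\leq Cf(x_0).
\]
On the other hand, $u(\zeta+x_0)\geq u(\zeta)$ by (b) and \eqref{eq:small}. Restricting the first integral to $x_0+K$, we get
\[
\int\nu_1(\zeta)f(s\zeta)d\zeta\geq f(sx_0)\int\nu_1(\zeta)e^{-|x_0||\zeta|-|x_0|^2/2}d\zeta\geq cf(sx_0).
\]
This proves \eqref{eq:growth}.

(d) Put $s_0=\delta(z)/|x_0|$ and $s_1=\delta(w)/|x_0|$. Then $z-s_0x_0$ and $w-s_1x_0$ lie in $\Kb$. By (a)--(c),
\[
F(z,w)\geq F(s_0s_1x_0,x_0)\geq c\min\{1,s_0s_1\}^qF(x_0,x_0),
\]
and $F(x_0,x_0)\geq\pr(|W(t)|\leq1+t\text{ for all }t)>0$. By (c) again, $F(z,w)\leq CF(z-s_0x_0/2,w)$. The second inequality follows from this by log-concavity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
(a) We have $H_m(z,z_m+\zeta)=\gamma_m(\zeta)F(z,(z_m+\zeta)/m)$. Put $F^*=F(z,(\hat z_m+\sqrt m\,x_0)/m)$. By Lemma~\ref{lem:F}(c) in the second variable, $F(z,(z_m+\zeta)/m)\leq C\omega_m(\zeta)F^*$. By monotonicity, the same quantity is at least $F^*$ on $\{\zeta\succeq(A+1)\sqrt m\,x_0\}$. This set has $\gamma_m$-measure at least $c$. All three claims follow.

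(b) Let $T=m-t$ and $z^*=z_t+(2A+1)\sqrt t\,x_0$. The Markov property at time $t$ and the lower bound in (a) give
\begin{equation}\label{eq:markov}
k_m(z)\geq ck_t(z)k_T(z^*).
\end{equation}
So it suffices to prove that
\begin{equation}\label{eq:goal}
H_T\Omega_m(z_t+\zeta)\leq C\omega_t(\zeta)k_T(z^*).
\end{equation}
Ignoring the killing, we see that the left side is always at most $C\omega_m(\zeta)$.

Suppose $t\geq m/2$. Then $z^*+sv\succeq\hat z_{t+s}+\sqrt t\,x_0$ for $s\leq T$, so
\[
k_T(z^*)\geq\pr\Bigl(\max_{s\leq t}|W(s)|\leq\sqrt t\Bigr)\geq c.
\]
This gives \eqref{eq:goal}. With \eqref{eq:markov}, it also gives $k_{m/2}(z)\leq Ck_m(z)$.

Suppose $t<m/2$, and put $F^{**}=F(\hat z_t+\sqrt t\,x_0,(\hat z_m+\sqrt m\,x_0)/T)$. Then
\[
k_T(z^*)=\e\bigl[F\bigl(z^*,(z^*+Tv+W(T))/T\bigr)\bigr]\geq cF^{**},
\]
and $F^{**}\geq c(t/m)^{q/2}$ by Lemma~\ref{lem:F}(d). If $\lambda(\zeta)>\sqrt m$, then $\omega_m(\zeta)\leq C(t/m)^{q/2}\omega_t(\zeta)$, and \eqref{eq:goal} follows. If $\lambda(\zeta)\leq\sqrt m$, we apply Lemma~\ref{lem:F}(c) in both variables:
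\begin{align*}
H_T\Omega_m(z_t+\zeta)&=\e\bigl[F\bigl(z_t+\zeta,(z_m+\zeta+W(T))/T\bigr)\,\omega_m(\zeta+W(T))\bigr]\\
&\leq C\omega_t(\zeta)F^{**}\,\e[\omega_m(\zeta+W(T))^2]\leq C\omega_t(\zeta)F^{**}.
\end{align*}

(c) The pair $(z',m)$ is admissible for the drift $-v$. Write
\[
H_m(z,z')=\int H_{m/2}(z,w)H'_{m/2}(z',w)\,dw.
\]
On the ball of radius $\sqrt m$ centered at $z_{m/2}+(2A+2)\sqrt m\,x_0$, the lower bound in (a) applies to both factors. Hence $H_m(z,z')\geq cm^{-d/2}k_m(z)k'_m(z')$. We conclude since $H_m(z,z')\leq m^{-d/2}F(z,z'/m)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:TV}]
We use the reflection coupling of Lindvall and Rogers \cite{LR}. Its combination with log-concavity is familiar from spectral gap estimates; see for instance \cite{GLL}. Conditioned to survive up to time $T$, the process solves
\[
dZ=dW+b_s(Z)\,ds,\qquad b_s=v+\nabla\log k_{T-s},
\]
on $[0,T/2]$. The drift is smooth in $K$, and $Z$ does not leave $K$. By log-concavity, $\langle\zeta-\zeta',b_s(\zeta)-b_s(\zeta')\rangle\leq0$ for $\zeta,\zeta'\in K$.

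Couple the solutions started at $w$ and $w'$ by reflection until they meet, and let them agree afterwards. Before they meet, their distance is at most $|w-w'|+2W_1(s)$, where $W_1$ is a real Brownian motion. They therefore fail to meet by time $T/2$ with probability at most $C|w-w'|/\sqrt T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
We prove the upper bound on $F_\Gamma/F$ when $\eta=\|\Gamma-I\|\leq1/3$. The lower bound follows by exchanging the two covariances through a linear map.

The function $g=\log F(\cdot,w/(1-\eta))$ is smooth and concave in $K$, and it satisfies
\[
\tfrac{1-\eta}2\bigl(\operatorname{tr}\nabla^2g+|\nabla g|^2\bigr)+\langle w,\nabla g\rangle=0.
\]
Let $\sigma=(1-\eta)/(1+\eta)$ and $L=\frac12\operatorname{tr}(\Gamma\nabla^2)+\langle w,\nabla\rangle$. Since $\nabla^2g\leq0$,
\[
\frac{Le^{\sigma g}}{\sigma e^{\sigma g}}\leq\tfrac{1-\eta}2\operatorname{tr}\nabla^2g+\tfrac{\sigma(1+\eta)}2|\nabla g|^2+\langle w,\nabla g\rangle=0.
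\]
So $e^{\sigma g}$, evaluated along the killed diffusion with generator $L$, is a nonnegative supermartingale. On survival, the distance to $\partial K$ tends to infinity because $w\in K$, and the supermartingale tends to $1$. Hence $F_\Gamma(z,w)\leq e^{\sigma g(z)}$.

The function $s\mapsto\log F(z,sw)$ is concave and nonpositive, so
\[
g(z)\leq\log F(z,w)+C\eta|\log F(z,w/2)|.
\]
Since $1-\sigma\leq2\eta$, Lemma~\ref{lem:F}(d) completes the proof.
\end{proof}

\section{Sharpness of the ranges}\label{app:B}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The step $X$ is centered with identity covariance, and $p=2$. The tilt is $\theta=(0,0,\tanh^{-1}\rho)$. Under $\pr_\theta$, the first two coordinates are centered, with variance $1$ and correlation $\rho$. Thus $F_\theta$ is, up to a linear map, the function $F$ of a planar wedge of opening $\arccos(-\rho)$. Both $S$ and $S'$ have a step in $K$, so $K$ is regular for both.

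(a) The Bessel series for the heat kernel of a wedge \cite[Lem.~1]{BS} gives
\[
F_\theta\bigl(x+x_0,(y+x_0)/n\bigr)\sim c(\rho)\,n^{-\pi/\arccos(-\rho)},
\]
locally uniformly in $\rho$, with $c(\rho)$ continuous and positive. Theorem~\ref{thm:main} gives the first claim. For the second, use Lemma~\ref{lem:V}, the identity $c(0)=\kappa u(x+x_0)u(y+x_0)$, and the expansion $\pi/\arccos(-\rho)=2-4\rho/\pi+O(\rho^2)$.

(b) Let $Y_+$ and $Y_-$ be the sum and the difference of the first two coordinates. The constraint is $|Y_-|<Y_+$. The bridge makes exactly $j/2$ steps $(1,1,1)$ and $j/2$ steps $(-1,-1,1)$, so $Y_+\leq3j$ at all times. Along the other $n-j$ steps, $Y_-/2$ is a simple random walk bridge, which must stay in an interval of length $3j$. Hence
\[
\Pi_n(x,y)\leq C\sqrt n\,e^{-cn/j^2}.
\]

In the Brownian model, $Y_+$ and $Y_-$ are independent bridges, with variances $4j/n$ and $4-4j/n$ per unit time. Let $\phi(t)=n^{-3/8}\min\{t,n-t,\sqrt n\}$, so that $\int_0^n(\phi')^2=2n^{-1/4}$. For large $n$, the Cameron--Martin formula and symmetry give
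\[
\pr\bigl(\|Y_+-2j-\phi\|_\infty<j\bigr)\geq e^{-n^{3/4}}\,\pr\bigl(\|Y_+-2j\|_\infty<j\bigr)\geq\tfrac12e^{-n^{3/4}}.
\]
On this event, $Y_+>1+\phi$. Now require $|Y_-|<1$ during the first and last $\sqrt n$ units of time, and $|Y_-|<n^{1/8}$ in between. By the standard lower bound for Brownian motion in an interval, this has probability at least $e^{-C\sqrt n-Cn^{3/4}}$. Therefore $F_\theta(x,y/n)\geq e^{-Cn^{3/4}}$. Since $n/j^2\asymp n/\log^2n$, the ratio $\Pi_n(x,y)/F_\theta(x,y/n)$ tends to $0$.
\end{proof}

\end{document}
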